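\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\KMS}{K_{-1}^{\mathrm{ln}}(\vartheta^t)}

\begin{document}

\title[Spherical representations by Schur's lemma]{Spherical Representations for Inductive Limits of Compact Quantum Groups: A Proof by Schur's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D25, 22E66, 46L67}

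\begin{abstract}
Let $G$ be an inductive limit of compact quantum groups. Ueda proved that the spherical unitary representations of $G<G\times G$ are exactly the standard forms of the locally normal KMS states of the scaling flow at inverse temperature $-1$. We give a short direct proof. Schur's lemma yields the correspondence for each compact quantum group, and the correspondence passes to the limit because it is a restriction map. The modular conjugation is then read off from matrix units. The theory of spherical representations of $C^*$-flows, on which the original proof rests, is not needed.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{U2}, Ueda defined spherical unitary representations of the pair $G<G\times G$ for an inductive limit $G=\varinjlim G_n$ of compact quantum groups. The main part of that paper leads to their classification \cite[Theorem~4.13]{U2}. They are parametrized by the locally normal KMS states $\chi$ of the scaling flow $\vartheta^t$ at inverse temperature $-1$, and the representation with parameter $\chi$ is built from the GNS representation of $\chi$ and its modular conjugation. The purpose of this note is to give a simpler proof of that theorem, which is Theorem~\ref{T:main} below.

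For ordinary groups the correspondence is a starting point of Olshanski's theory \cite{O90,O03}: a spherical function $\varphi$ and a character $\chi$ determine each other by $\varphi(g,h)=\chi(gh^{-1})$. For quantum groups, Sato \cite{S1,S2} proposed KMS states as the substitute for characters. The classical formula is then harder to use, since the inverse is replaced by the antipode, which is in general unbounded.

Ueda's proof, the only earlier one known to us, handles this in three stages. First, a Hopf algebra computation, cut down by central projections, converts invariance under the comultiplication into a relation involving the antipode \cite[Proposition~4.4]{U2}. Next, an analytic approximation argument shows that this relation characterizes the $(\vartheta^t,-1)$-spherical vectors in an associated representation of a maximal $C^*$-tensor product \cite[Proposition~4.10]{U2}. Finally, the classification is taken from the general theory of $C^*$-flows \cite[Theorem~5.7]{U1}, where the representations are constructed by the modular theory of KMS states. An earlier adaptation of that general theory to quantum groups is in \cite[Appendix]{S2}.

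We work instead with states, one $G_n$ at a time. By Schur's lemma, the normal spherical states for $G_n<G_n\times G_n$ are the mixtures of certain vector states, one for each irreducible representation of $G_n$. Their restrictions to the first factor are the Gibbs states. Thus restriction to the first factor is a bijection onto the normal KMS states. It commutes with restriction from level $n+1$ to level $n$, and so existence and uniqueness for $G$ follow together. No representation has to be constructed from a modular conjugation. We identify the conjugation afterwards, using only its definition by polar decomposition. Neither Tomita's commutation theorem nor the KMS characterization of the modular group is used.

The finite-dimensional ingredients are known. The invariant vectors in Lemma~\ref{L:schur} are the standard solutions of the conjugate equations \cite[Example~2.2.3]{NT}, written in the Hilbert--Schmidt picture of Gibbs states of Haag, Hugenholtz and Winnink \cite{HHW}. Ueda records these vectors and their states in \cite[Theorem~4.5 and Remarks~4.6(1)]{U2}, as an application of his general theory. The description of quantized characters level by level is due to Sato \cite{S1}, following Vershik and Kerov. Our contribution is to reverse the order of deduction and obtain the whole theorem from these facts.

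Section~\ref{S:setup} contains the definitions. Section~\ref{S:compact} treats a single compact quantum group, and Section~\ref{S:limit} proves the theorem. In Section~\ref{S:compl}, which is not needed for the theorem, we also recover Ueda's characterizations of spherical vectors and the Gelfand pair property.

\subsection*{Notations}
The symbols $\otimes$ and $\bar\otimes$ stand for the algebraic and the $W^*$-tensor product. Representations of $*$-algebras are unital and preserve the involution. Inner products $(\,\cdot\,|\,\cdot\,)$ are linear in the first variable, $[\,\cdot\,]$ applied to a set of vectors is its closed linear span, and $\Tr$ is the non-normalized trace.

\section{General setup and notations}\label{S:setup}

The setting is that of \cite[Section~4]{U2}. For the basic facts on compact quantum groups recalled here, see \cite[Chapter~1]{NT}.

\subsection{Group algebras}
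Let $G_n$, $n\ge0$, be compact quantum groups with surjective Hopf $*$-algebra morphisms $\mathbb C[G_{n+1}]\to\mathbb C[G_n]$. The linear dual $\cU(G_n)$ of $\mathbb C[G_n]$ is a $*$-algebra with
\[
\hat\Delta(x)(a\otimes b)=x(ab),\qquad \hat\varepsilon(x)=x(1),\qquad \hat S(x)=x\circ S,
\]
where $S$ is the antipode. Let $U_z\in B(\cH_z)\otimes\mathbb C[G_n]$, $z\in\fZ_n$, represent the equivalence classes of irreducible unitary representations. They are finite dimensional, and their matrix coefficients form a basis of $\mathbb C[G_n]$. The associated representations $\pi_z$ of $\cU(G_n)$ satisfy
\begin{equation}\label{E:pi}
\pi_z(x)=(\id\otimes x)(U_z),\qquad \pi_z(\hat S(x))=(\id\otimes x)(U_z^*),
\end{equation}
and identify $\cU(G_n)$ with $\prod_{z}B(\cH_z)$. We write $1_z$ for the unit of the block $B(\cH_z)$.

Let $A_n=W^*(G_n)$ be the $W^*$-algebra of bounded elements of this product, and $\cF_n$ its $\sigma$-weakly dense subalgebra of finitely supported elements. Put $D_n=A_n\,\bar\otimes\,A_n$. This is the bounded part of $\prod_{z,w}B(\cH_z\otimes\cH_w)$, the dual of $\mathbb C[G_n]\otimes\mathbb C[G_n]$. The maps $\hat\Delta\colon A_n\to D_n$ and $\hat\varepsilon\colon A_n\to\mathbb C$ are normal unital $*$-homomorphisms.

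The Woronowicz element $\rho_n\in\cU(G_n)$ is positive and invertible, and $\hat S^2=\mathrm{Ad}\,\rho_n$. We write $\rho_z=\pi_z(\rho_n)$ for $z\in\fZ_n$. The scaling flow and the unitary antipode are
\begin{equation}\label{E:R}
\vartheta^\zeta(x)=\rho_n^{\ii\zeta}x\rho_n^{-\ii\zeta}\quad(\zeta\in\mathbb C),\qquad
\hat R(x)=\rho_n^{-1/2}\hat S(x)\rho_n^{1/2}.
\end{equation}
The map $\hat R$ is an involutive $*$-anti-automorphism. It permutes the blocks and preserves $A_n$ and $\cF_n$.

Transposition gives embeddings $\cU(G_n)\subset\cU(G_{n+1})$, and normal unital embeddings $A_n\subset A_{n+1}$ and $D_n\subset D_{n+1}$, compatible with $\hat\Delta$, $\hat\varepsilon$ and $\hat S$. They are also compatible with \eqref{E:R}, by the following argument from \cite[Section~4.2.1]{U2}. Both $\rho_n$ and $\rho_{n+1}$ implement $\hat S^2$ on $\cU(G_n)$, so $c=\rho_n^{-1}\rho_{n+1}$ commutes with $\cU(G_n)$; hence $c$ is positive and $\rho_{n+1}^{\ii\zeta}=\rho_n^{\ii\zeta}c^{\ii\zeta}$.

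We set $A_\infty=\bigcup_nA_n$ and take the $C^*$-inductive limits
\[
A=\varinjlim A_n,\qquad D=\varinjlim D_n.
\]
In \cite{U2} these three algebras are called $\mathcal B_\infty(G)$, $\mathcal B(G)$ and $\mathcal B(G\times G)$. The maps $\hat\Delta$, $\hat\varepsilon$, $\hat R$ and $\vartheta^t$ ($t\in\mathbb R$) extend to $A$. A state or representation of $A$ (resp.\ $D$) is \emph{locally normal} if it is normal on every $A_n$ (resp.\ $D_n$).

\subsection{Spherical representations}\label{S:sph}
A \emph{unitary representation of $G\times G$} is a representation $\Pi$ of $A_\infty\otimes A_\infty$ on a Hilbert space $\cH$ that is normal on every $A_n\otimes1$ and $1\otimes A_n$. This is the same thing as a locally normal representation of $D$ (cf.\ \cite[Lemmas~4.2 and~4.8]{U2}). Indeed, the projections $\Pi(1_z\otimes1_w)$, $z,w\in\fZ_n$, add up to $1$, and each block of $D_n$ lies in $A_n\otimes A_n$. So $X\mapsto\sum_{z,w}\Pi((1_z\otimes1_w)X)$ is a normal representation of $D_n$ that agrees with $\Pi$ on $A_n\otimes A_n$. By density these extensions are unique, hence compatible, and the passage to $D$ changes neither intertwiners nor cyclic vectors. We keep the symbol $\Pi$ for the extension.

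\begin{Definition}
A vector $\xi$ in a representation $\Pi$ of $D$ (resp.\ $D_n$) is \emph{spherical} if $\Pi(\hat\Delta(x))\xi=\hat\varepsilon(x)\xi$ for all $x$ in $A$ (resp.\ $A_n$). A state $\varphi$ of $D$ or $D_n$ is \emph{spherical} if $\varphi\circ\hat\Delta=\hat\varepsilon$.

A \emph{spherical unitary representation} of $G<G\times G$ is a triple $(\Pi,\cH,\xi)$ consisting of a unitary representation of $G\times G$ and a cyclic spherical unit vector. Two such triples are \emph{equivalent} if a unitary intertwiner takes one vector to the other.
\end{Definition}

A unit vector $\xi$ is spherical if and only if its vector state $\varphi$ is. One direction is clear. For the other, put $y=x-\hat\varepsilon(x)1$ and note that $\|\Pi(\hat\Delta(y))\xi\|^2=\varphi(\hat\Delta(y^*y))=|\hat\varepsilon(y)|^2=0$.

\subsection{KMS states}
A state $\chi$ of $A$ or $A_n$ is a \emph{$(\vartheta^t,-1)$-KMS state}, or briefly a KMS state, if for all $a,b$ in the algebra there is a bounded continuous function $F$ on the strip $-1\le\operatorname{Im}\zeta\le0$, holomorphic inside, such that
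\[
F(t)=\chi(a\vartheta^t(b)),\qquad F(t-\ii)=\chi(\vartheta^t(b)a),\qquad t\in\mathbb R.
\]
The set of locally normal KMS states of $A$ is denoted by $\KMS$. We use the definition only through two standard facts.
\begin{itemize}
\item[(K1)] A state of $A$ is KMS if and only if its restriction to every $A_n$ is KMS.
\item[(K2)] The normal KMS states of $A_n$ are the states
\[
\sum_{z\in\fZ_n}\nu(z)\tau_z,\qquad \tau_z(x):=\frac{\Tr(\rho_z\pi_z(x))}{\Tr(\rho_z)},
\]
where $\nu\ge0$ and $\sum_z\nu(z)=1$.
\end{itemize}
To see them, note that the KMS condition survives norm limits in $a$, $b$ and $\chi$, by the three lines theorem. This gives (K1). Since the flow acts block by block, it also reduces (K2) to the fact that the Gibbs state $\tau_z$ is the unique KMS state of the matrix algebra $B(\cH_z)$; see \cite[Example~5.3.31]{BR2}.

\section{Compact quantum groups}\label{S:compact}

In this section $n$ is fixed. For $z,w\in\fZ_n$, let $\cK_{z,w}=B(\cH_w,\cH_z)$ with the inner product $(T\,|\,T')=\Tr(T'^*T)$, and define a normal representation $\sigma_{z,w}$ of $D_n$ on it by
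\[
\sigma_{z,w}(x\otimes y)T=\pi_z(x)\,T\,\pi_w(\hat R(y)).
\]
It maps the block of $D_n$ with unit $1_z\otimes\hat R(1_w)$ isomorphically onto $B(\cK_{z,w})$ and vanishes on the other blocks. Each block occurs for exactly one pair $(z,w)$. Therefore \emph{every normal representation of $D_n$ is a direct sum of copies of the $\sigma_{z,w}$}. A vector in a direct sum is spherical exactly when all its components are, so the next lemma determines all spherical vectors.

\begin{Lemma}\label{L:schur}
The space of spherical vectors in $\cK_{z,w}$ is $\mathbb C\rho_z^{1/2}$ if $z=w$, and is zero otherwise.
\end{Lemma}

\begin{proof}
Write a vector of $\cK_{z,w}$ as $T\rho_w^{1/2}$. By \eqref{E:R},
\[
\sigma_{z,w}(x\otimes y)\big(T\rho_w^{1/2}\big)=\pi_z(x)\,T\,\pi_w(\hat S(y))\,\rho_w^{1/2}.
\]
Let $U_z=(u_{ij})$ and $U_w=(v_{kl})$ in orthonormal bases. By \eqref{E:pi}, the $(i,l)$ entry of the matrix in front of $\rho_w^{1/2}$ is the value of $x\otimes y$ at $\sum_{j,k}T_{jk}\,u_{ij}\otimes v_{lk}^*$. By linearity and normality, the same description holds with any element of $D_n$ in place of $x\otimes y$. For $\hat\Delta(x)$ it gives
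\[
\sigma_{z,w}(\hat\Delta(x))\big(T\rho_w^{1/2}\big)=(\id\otimes x)\big(U_z(T\otimes1)U_w^*\big)\,\rho_w^{1/2}.
\]
Now $\hat\varepsilon(x)T=(\id\otimes x)(T\otimes1)$, and $A_n$ separates the points of $\mathbb C[G_n]$. So the vector is spherical if and only if $U_z(T\otimes1)U_w^*=T\otimes1$, that is, $T$ intertwines $U_w$ and $U_z$. The assertion follows from Schur's lemma.
\end{proof}

\begin{Proposition}\label{P:compact}\leavevmode
\begin{enumerate}
\item The map $\varphi\mapsto\varphi(\,\cdot\otimes1)$ is a bijection from the normal spherical states of $D_n$ onto the normal KMS states of $A_n$.
\item A vector $\xi$ in a normal representation $\Pi$ of $D_n$ is spherical if and only if
\begin{equation}\label{E:rel}
\Pi\big(1\otimes\hat R(x)\big)\xi=\Pi\big(\rho_n^{1/2}x\rho_n^{-1/2}\otimes1\big)\xi,\qquad x\in\cF_n.
\end{equation}
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $\varphi_z$ be the state of $D_n$ given by the unit vector $\Tr(\rho_z)^{-1/2}\rho_z^{1/2}\in\cK_{z,z}$. Lemma~\ref{L:schur}, applied to the components of the GNS vector, shows that a normal spherical state has the form $\sum_z\nu(z)\varphi_z$ with $\nu\ge0$ and $\sum_z\nu(z)=1$. Conversely, every such sum is normal and spherical. Since $\varphi_z(x\otimes1)=\tau_z(x)$, the map in question sends this sum to $\sum_z\nu(z)\tau_z$. It is onto by (K2), and it is injective because $\nu(z)$ is the value of the latter state at $1_z$.

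(2) Both conditions can be tested on components, so let $\Pi=\sigma_{z,w}$ and write $\xi=\rho_z^{1/2}T$. Then \eqref{E:rel} says that $T\pi_w(x)=\pi_z(x)T$ for all $x\in\cF_n$. This means that $T$ is a scalar if $z=w$ and is zero otherwise, which is the condition in Lemma~\ref{L:schur}.
\end{proof}

\section{Inductive limits of compact quantum groups}\label{S:limit}

\subsection{Passage to the limit}
For a unitary representation $\Pi$ of $G\times G$ we write
\[
\pi(x)=\Pi(x\otimes1),\qquad \pi'(x)=\Pi\big(1\otimes\hat R(x)\big),\qquad x\in A.
\]
Thus $\pi$ is a representation and $\pi'$ is a $*$-anti-representation. Both are normal on every $A_n$, and their ranges commute.

\begin{Proposition}\label{P:bij}
The map $(\Pi,\cH,\xi)\mapsto(\pi(\,\cdot\,)\xi\,|\,\xi)$ induces a bijection from the equivalence classes of spherical unitary representations of $G<G\times G$ onto $\KMS$.
\end{Proposition}

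\begin{proof}
The GNS representation of a locally normal state $\varphi$ of $D$ is locally normal, because $X\mapsto\varphi(Y^*XY)$ is normal on $D_n$ for every $Y$ in the dense subalgebra $\bigcup_mD_m$. By Section~\ref{S:sph}, taking the vector state therefore identifies the equivalence classes in question with the locally normal spherical states of $D$. These are the sequences $(\varphi_n)$ of normal spherical states of the $D_n$ with $\varphi_{n+1}|_{D_n}=\varphi_n$. Likewise, by (K1), the elements of $\KMS$ are the sequences $(\chi_n)$ of normal KMS states of the $A_n$ with $\chi_{n+1}|_{A_n}=\chi_n$.

By Proposition~\ref{P:compact}(1), the formula $\chi_n=\varphi_n(\,\cdot\otimes1)$ is a bijection at each level. Moreover, $\varphi_{n+1}|_{D_n}$ is a normal spherical state, and it corresponds to $\chi_{n+1}|_{A_n}$. So $\varphi_{n+1}|_{D_n}=\varphi_n$ if and only if $\chi_{n+1}|_{A_n}=\chi_n$.
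\end{proof}

\subsection{The modular conjugation}
It remains to describe the inverse of this bijection. We recall the definition of the modular conjugation; see \cite[Propositions~2.5.9 and~2.5.11]{BR1}. Let $\xi$ be cyclic for a von Neumann algebra $M$ and for its commutant $M'$, that is, cyclic and separating for $M$. Let $S_\xi$ be the closure of $m\xi\mapsto m^*\xi$, $m\in M$. Its adjoint satisfies $S_\xi^*m'\xi=m'^*\xi$ for $m'\in M'$. The modular conjugation is the antiunitary involution $J$ in the polar decomposition $S_\xi=J|S_\xi|$.

\begin{Lemma}\label{L:J}
Let $(\Pi,\cH,\xi)$ be a spherical unitary representation of $G<G\times G$. Then $\xi$ is cyclic and separating for $M=\pi(A)''$, and its modular conjugation satisfies $J\pi(y)^*J=\pi'(y)$ for all $y\in A$.
\end{Lemma}

\begin{proof}
In each block of $A_n$, take the matrix units associated with an orthonormal eigenbasis of $\rho_z$. Together they span $\cF_n$. If $e$ is one of them, then $\rho_n^{1/2}e\rho_n^{-1/2}=\lambda e$ and $\rho_n^{1/2}e^*\rho_n^{-1/2}=\lambda^{-1}e^*$ for some $\lambda>0$. So \eqref{E:rel} gives
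\begin{equation}\label{E:units}
\pi'(e)\xi=\lambda\,\pi(e)\xi,\qquad \pi(e^*)\xi=\lambda\,\pi'(e^*)\xi.
\end{equation}
By normality, $[\pi(A_n)\xi]=[\pi'(A_n)\xi]$ for every $n$, and hence $[\pi(A)\xi]=[\pi'(A)\xi]$. This subspace contains $\xi$ and is invariant under both $\pi(A)$ and $\pi'(A)$, so it is $\cH$. As $\pi'(A)\subset M'$, the first assertion follows.

Put $u=\pi(e)\xi$ and $v=\pi'(e^*)\xi$. The identities \eqref{E:units} read
\[
S_\xi^*v=\lambda u,\qquad S_\xi u=\lambda v.
\]
Thus $S_\xi^*S_\xi u=\lambda^2u$, so $|S_\xi|u=\lambda u$ and $Ju=v$. By conjugate linearity and normality we obtain $J\pi(x)\xi=\pi'(x^*)\xi$ for all $x\in A_\infty$. Consequently, for $x,y\in A_\infty$,
\[
J\pi(y)^*\pi(x)\xi=\pi'(x^*y)\xi=\pi'(y)\pi'(x^*)\xi=\pi'(y)J\pi(x)\xi.
\]
By density, $J\pi(y)^*=\pi'(y)J$ for all $y\in A$.
\end{proof}

We arrive at Ueda's theorem \cite[Theorem~4.13]{U2}.

\begin{Theorem}\label{T:main}
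Let $\chi\in\KMS$, and let $(\pi_\chi,\cH_\chi,\xi_\chi)$ be its GNS triple. Then $\xi_\chi$ is separating for $\pi_\chi(A)''$. If $J_\chi$ is the associated modular conjugation, then
\[
\Pi_\chi(x\otimes y)=\pi_\chi(x)\,J_\chi\,\pi_\chi(\hat R(y))^*J_\chi,\qquad x,y\in A_\infty,
\]
defines a spherical unitary representation $(\Pi_\chi,\cH_\chi,\xi_\chi)$ of $G<G\times G$. Sending $\chi$ to the class of this triple is a bijection from $\KMS$ onto the equivalence classes of spherical unitary representations of $G<G\times G$.
\end{Theorem}

\begin{proof}
Let $(\Pi,\cH,\xi)$ correspond to $\chi$ under Proposition~\ref{P:bij}. By Lemma~\ref{L:J}, $\xi$ is cyclic for $\pi(A)$, so we may identify $(\pi,\cH,\xi)$ with $(\pi_\chi,\cH_\chi,\xi_\chi)$. The same lemma shows that $\xi_\chi$ is separating and that
\[
\Pi(x\otimes y)=\pi(x)\,\pi'(\hat R(y))=\Pi_\chi(x\otimes y).
\]
Hence $(\Pi_\chi,\cH_\chi,\xi_\chi)$ is a spherical unitary representation, and the map in the statement is the inverse of the bijection in Proposition~\ref{P:bij}.
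\end{proof}

\subsection{Complements}\label{S:compl}
The characterizations of spherical vectors that serve as steps in the original proof (see \cite[Propositions~4.4 and~4.10]{U2}) now come out as consequences. Condition (iii) below expresses, by functions on a strip, the relation $\pi(\vartheta^{-\ii/2}(a))\xi=\pi'(a)\xi$ on which the notion of a $(\vartheta^t,-1)$-spherical vector in \cite{U1} is based.

\begin{Corollary}
For a unit vector $\xi$ in a unitary representation $\Pi$ of $G\times G$, the following are equivalent:
\begin{itemize}
\item[(i)] $\xi$ is spherical.
\item[(ii)] $\Pi(\hat S(x)\otimes1)\xi=\Pi(1\otimes x)\xi$ whenever $x\in\bigcup_n\cF_n$.
\item[(iii)] For each $a\in A$, the function $t\mapsto\pi(\vartheta^t(a))\xi$ has a bounded weakly continuous extension to $-1/2\le\operatorname{Im}\zeta\le0$, holomorphic inside, whose value at $t-\ii/2$ is $\pi'(\vartheta^t(a))\xi$.
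\end{itemize}
\end{Corollary}

\begin{proof}
By Proposition~\ref{P:compact}(2), item (i) is equivalent to \eqref{E:rel} for all $n$. Replacing $x$ there by $\hat R(x)$ gives item (ii).

Assume (iii). For $a\in\cF_n$ the extension must be the entire function $\zeta\mapsto\pi(\vartheta^\zeta(a))\xi$. Evaluation at $-\ii/2$ gives \eqref{E:rel}, and hence (i).

Assume (i). Passing to a subrepresentation, we may suppose that $\xi$ is cyclic. In the notation of the proof of Lemma~\ref{L:J}, we have $|S_\xi|^{2\ii t}\pi(e)\xi=\lambda^{2\ii t}\pi(e)\xi=\pi(\vartheta^t(e))\xi$. By linearity, normality and norm density, $|S_\xi|^{2\ii t}\pi(a)\xi=\pi(\vartheta^t(a))\xi$ for all $a\in A$. Since $\pi(a)\xi$ lies in the domain of $|S_\xi|$, the spectral theorem provides the extension $\zeta\mapsto|S_\xi|^{2\ii\zeta}\pi(a)\xi$. Its value at $t-\ii/2$ is $JS_\xi\pi(\vartheta^t(a))\xi=J\pi(\vartheta^t(a))^*\xi=\pi'(\vartheta^t(a))\xi$.
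\end{proof}

The Gelfand pair property is deduced in \cite{U2} from \cite[Theorem~6.1]{U1}. With Lemma~\ref{L:schur} at hand, Olshanski's argument for inductive limits of classical Gelfand pairs \cite{O90} applies directly.

\begin{Corollary}
In an irreducible unitary representation $\Pi$ of $G\times G$ on $\cH$, the space of spherical vectors has dimension at most one.
\end{Corollary}

\begin{proof}
Let $P_n$ be the projection onto the spherical vectors of $\Pi|_{D_n}$. The $P_n$ decrease strongly to the projection $P$ onto the spherical vectors of $\Pi$. Decompose $\Pi|_{D_n}$ into copies of the $\sigma_{z,w}$. By Lemma~\ref{L:schur}, $P_n$ is a corresponding direct sum of projections of rank at most one, so the operators $P_n\Pi(X)P_n$, $X\in D_n$, commute. Letting $n\to\infty$, we see that the operators $P\Pi(X)P$, $X\in\bigcup_mD_m$, commute. By irreducibility they are weakly dense in $B(P\cH)$, which is therefore commutative.
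\end{proof}

\end{document}
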